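\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\title[On the analytic capacity of Cantor sets]%
{On the exact asymptotics of analytic capacity for Cantor sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the exact rate at which analytic capacity vanishes along the
approximations of a planar Cantor set of dimension one. First, we show that
small separated hulls influence the capacity of their union only through
finitely many moduli, and we compute the motion of these moduli under a change
of scale. Then, we show that a quantity built from Menger curvature obeys the
same law of motion, and that this law contracts ratios. It follows that, for
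every Ahlfors regular and uniformly disconnected set, the capacity of the
approximations is asymptotic to $\sqrt3$ divided by the least curvature of a
probability density on them. Finally, we show that $\sqrt m\,\gamma(Y_m)$
converges for the generations $Y_m$ of the Garnett--Ivanov set, identify the
limit, and find the exact amplitude with which capacity appears as the
contraction ratio passes $1/4$.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the analytic capacity of sets with very many small
components. Recall that for compact $Y\subset\mathbb C$ the analytic capacity
$\gamma(Y)$ is the supremum of $|f'(\infty)|=\lim_{z\to\infty}|zf(z)|$ over all
$f$ which are holomorphic off $Y$, vanish at infinity, and satisfy $|f|\le1$.
Replace the unit square by the four squares of side $1/4$ in its corners, and
repeat. After $m$ steps we have a set $Y_m$ made of $4^m$ squares. Garnett
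\cite{garnett:1970} and, independently, Ivanov showed that $\gamma(Y_m)\to0$,
although the limit set has positive length. Mattila \cite{mattila:1996} used
curvature to bound $\gamma(Y_m)$ from below by a multiple of $m^{-1/2}$. The
matching upper bound, conjectured by Eiderman, was proved by Mateu, Tolsa and
Verdera \cite{MTV}. Tolsa \cite{tolsa:2003}, building on Melnikov
\cite{melnikov:1995}, then characterized the capacity of every compact set in
terms of curvature. These upper bounds come from $T(b)$ theorems and hold up to
unspecified constants. To our knowledge it has remained open whether
$\sqrt m\,\gamma(Y_m)$ converges, and what the true constant relating capacity
to curvature is for such sets.

We answer both questions. Denote by $c(x,y,z)$ the reciprocal of the radius of
the circle through $x,y,z$, and by $c^2(\nu)$ the integral of $c^2$ against
$\nu\otimes\nu\otimes\nu$. Let $E$ be a compact set which is Ahlfors regular of
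dimension one and uniformly disconnected, and let $E^\delta$ be its closed
$\delta$-neighborhood. We prove that
\begin{equation}\label{E:main}
  \lim_{\delta\to0}\ \gamma(E^\delta)^2\,\inf_\nu c^2(\nu)=3,
\end{equation}
where $\nu$ runs over the probability measures on $E^\delta$ with bounded
density. The constant does not depend on $E$. For the Garnett--Ivanov set, and
for the four-corner set $E(\lambda)$ of ratio $\lambda$, we obtain
\[
  \gamma(Y_m)\sim\sqrt{\frac{3}{\varkappa m}}\quad(m\to\infty),\qquad
  \gamma(E(\lambda))\sim\sqrt{\frac{24(\lambda-1/4)}{\varkappa}}
  \quad(\lambda\searrow1/4),
\]
where $\varkappa$ is an explicit curvature integral. Only the orders of
magnitude were known before, \cite{MTV}.

The plan of the proof has a parallel in the work of Bauer and Friedrich on Loewner
evolution in multiply connected domains, \cite{BF}. They observe that a small
hull changes a domain, to first order, only through a single capacity. They
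reduce the evolution of the domain to a motion of finitely many moduli, and a
Lipschitz estimate shows that the motion is determined by its equation. We use
an analogous scheme, though not the Komatu--Loewner equation. Our time parameter
is the logarithm of the scale, and our moduli are the capacities of the pieces
of the set at that scale.

The work closest to our basic estimate is Melnikov's discrete formula for the
capacity of a union of small disks, \cite{melnikov:1995}, see also \cite{YR}. We
extend it from disks to arbitrary hulls of small capacity, which is what allows
us to iterate it. Estimates for unions of such hulls which hold up to constants
are in \cite{ERV}. We do not use the upper bounds of \cite{MTV,tolsa:2003}, nor
the recent proof that $\gamma$ is subadditive, \cite{sub}. The one deep theorem
we need is that of David \cite{david:1998}, and it serves only to start the
iteration.

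The material is arranged in the following order. Section \ref{S:prel} explains
the mechanism and fixes notation. In Section \ref{S:standard} we recall the
canonical functions of a smoothly bounded set, and in Section \ref{S:arrays} we
estimate the Cauchy matrix of a hierarchical array of points. In Section
\ref{S:mm} we derive the motion of the moduli, Theorem \ref{T:motion}, both for
capacity and for curvature. Section \ref{S:cantor} contains the a priori
estimates for Cantor sets, and Section \ref{S:main} the proof of \eqref{E:main},
Theorem \ref{T:main}. In Section \ref{S:ss} we specialize to self-similar sets.

\section{Preliminaries}\label{S:prel}

We begin with an informal picture, which the proofs do not rely on. Suppose that
every piece of a self-similar set at some scale has capacity $a$ times its size,
with $a$ small. Seen from a distance, such a piece resembles a small disk of the
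same capacity. The capacities of small disks add up, except for a cubic
correction given by curvature. Passing to the next larger scale should therefore
replace $a$ by $a-\varkappa a^3/6$. For $F=1/a$ this reads
\[
  \partial_tF=\frac{\varkappa}{6F},
\]
which, up to the choice of time unit, is the chordal Loewner equation with zero
driving function. Its solutions forget their initial value, and
$F^2\sim\varkappa t/3$.

The difficulty is that one generation changes $a$ by a relative amount $a^2$,
whereas we can replace a piece by a disk only with relative error $a$. We
therefore cross $J$ generations at once, where $\varepsilon=a^2J$ is small but
fixed. The effect is then of order $\varepsilon$, and the error is of order
$a+\varepsilon^2$.

We now fix notation. The capacity $\gamma$ is monotone, is multiplied by $\rho$
under a similarity of ratio $\rho$, and equals the radius for a disk. It is
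unchanged when the bounded components of the complement are added to a set, and
it is continuous along decreasing sequences of compact sets, see
\cite{garnett:1972}. We set $c(x,y,z)=0$ for collinear or coinciding points. The
curvature of a triangle is at most $2$ divided by its longest side. For distinct
points, Melnikov's identity \cite{melnikov:1995} states that
\begin{equation}\label{E:melnikov}
  c(z_1,z_2,z_3)^2=\sum_{\pi}
  \frac{1}{(z_{\pi1}-z_{\pi2})\overline{(z_{\pi1}-z_{\pi3})}},
\end{equation}
where the sum is over the six permutations. For a compact set $Y$ containing a
disk, put
\[
  \Gamma(Y)=\sup_\nu\sqrt{3/c^2(\nu)},
\]
the supremum being over probability measures on $Y$ which have bounded density
with respect to area.

If $\nu$ is such a measure and $\mathcal C\nu(z)=\int(z-w)^{-1}d\nu(w)$, then
$c^2(\nu)=6\int|\mathcal C\nu|^2d\nu$ by \eqref{E:melnikov}. By symmetrization,
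$\int(z-z_0)\,\mathcal C\nu(z)\,d\nu(z)=1/2$ for every $z_0$. Taking $z_0\in Y$,
the Schwarz inequality gives
\begin{equation}\label{E:Gdiam}
  0<\Gamma(Y)\le\sqrt2\,\diam Y.
\end{equation}

Throughout, $C$ and $c$ are positive constants which may change from line to
line. They, and the constants implied by $O(\cdot)$ and $\asymp$, depend only on
the geometric constants $A$ and $B$ introduced below.

\section{Standard sets and canonical functions}\label{S:standard}

We call $Y$ a {\em standard set} if it is a finite union of disjoint closed
Jordan domains with analytic boundaries. Every compact set with connected
complement is the intersection of a decreasing sequence of standard sets.

Let $Y$ be standard, and orient $\partial Y$ counterclockwise. Denote by
$\mathcal A$ the functions which are holomorphic on
$\widehat{\mathbb C}\setminus Y$ and continuous up to the boundary. We use the
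following results, which go back to Ahlfors and Garabedian; see
\cite[Sections 2 and 3]{YR}. There are $f,L\in\mathcal A$ with $f(\infty)=0$,
$f'(\infty)=\gamma(Y)$, $L(\infty)=1$, and
\begin{equation}\label{E:bdry}
  |f|=1,\qquad fL^2\,dz=i|L|^2\,ds\qquad\text{on }\partial Y.
\end{equation}
Moreover, with $g$ and $h$ running through $\mathcal A$,
\begin{equation}\label{E:dual}
  \gamma(Y)=\min_{g(\infty)=1}\frac1{2\pi}\int_{\partial Y}|g|^2ds
  =\max_{h(\infty)=0}\Big(2\Re h'(\infty)
  -\frac1{2\pi}\int_{\partial Y}|h|^2ds\Big).
\end{equation}

Let $\sigma$ be the measure $|L|^2ds/2\pi$ on $\partial Y$. We apply Cauchy's
theorem to $fL^2$ and to $f^2L^2$. By \eqref{E:bdry},
\begin{equation}\label{E:mean}
  \sigma(\partial Y)=\gamma(Y),\qquad\int f\,d\sigma=0.
\end{equation}
Cauchy's formula and \eqref{E:bdry} give, for $z\notin Y$,
\[
  f(z)L(z)^2=\int\frac{d\sigma(w)}{z-w},\qquad
  L(z)^2-1=\int\frac{\overline{f(w)}\,d\sigma(w)}{z-w}.
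\]
Suppose now that $z_0\in Y$, $\diam Y\le B\ell$, $\dist(z,Y)\ge\ell/B$, and that
$r=\gamma(Y)$ is a sufficiently small multiple of $\ell$. Replacing $1/(z-w)$ by
$1/(z-z_0)$ and using \eqref{E:mean}, we find
\begin{equation}\label{E:far}
  L(z)^2=1+O\Big(\frac{r\ell}{|z-z_0|^2}\Big),\qquad
  f(z)=\frac{r}{z-z_0}+O\Big(\frac{r\ell}{|z-z_0|^2}\Big).
\end{equation}
These estimates do not involve the shape or the connectivity of $Y$.

\section{Arrays and the Cauchy matrix}\label{S:arrays}

Fix $B\ge1$, and let $\ell>0$ and $J\ge1$. An {\em array of mesh $\ell$ and
length $J$} is a finite set of points $z_i$ together with successively finer
partitions $\mathcal P_0,\dots,\mathcal P_J$, where $\mathcal P_0$ has one block
and $\mathcal P_J$ consists of single points. With $\ell_k=2^{J-k}\ell$, we
require that each block of $\mathcal P_k$ has diameter at most $B\ell_k$ and at
most $B2^{J-k}$ points, and that distinct blocks of $\mathcal P_k$ are at
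distance at least $\ell_k/B$.

A disk of radius $t\ge\ell$ then contains at most $Ct/\ell$ of the points. With
$d_{ij}=|z_i-z_j|$, summation over dyadic annuli gives
\begin{equation}\label{E:sums}
  \sum_{j\ne i}\frac{\ell^2}{d_{ij}^2}\le C,\qquad
  \sum_{j\ne i}\frac{\ell}{d_{ij}}\le CJ.
\end{equation}

For a vector $r$ with nonnegative entries, set $|r|=\sum r_i$ and
\[
  U_i(r)=\sum_{j,k}c(z_i,z_j,z_k)^2r_jr_k,\qquad
  I(r)=\sum_i r_iU_i(r),
\]
and define
\begin{equation}\label{E:Phi}
  \Phi(r)=|r|-\tfrac16I(r).
\end{equation}
Suppose that $0\le r_i\le a\ell$ for all $i$, and write $\varepsilon=a^2J$. For
fixed $i$ and $j\neq i$ there are at most $Cd_{ij}/\ell$ indices $k$ with
$d_{ik}\le d_{ij}$, and for these $c(z_i,z_j,z_k)\le2/d_{ij}$. Hence, by
\eqref{E:sums},
\begin{equation}\label{E:U}
  U_i(r)\le C\varepsilon,\qquad
  1-C\varepsilon\le\frac{\partial\Phi}{\partial r_i}=1-\frac{U_i}2\le1.
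\end{equation}
This is our Lipschitz estimate for the vector field $\Phi$.

The {\em Cauchy matrix} $T$ has entries $T_{ij}=\sqrt{r_ir_j}/(z_i-z_j)$ for
$i\ne j$, and $T_{ii}=0$. Let $v_i=\sqrt{r_i}$. By \eqref{E:melnikov} and
\eqref{E:sums},
\begin{equation}\label{E:Tv}
  \|Tv\|^2=\frac16I(r)+\sum_{i\ne j}\frac{r_ir_j^2}{d_{ij}^2}
  =\frac16I(r)+O(a^2|r|).
\end{equation}
We also need the norm of $T$. The proof is the usual paraproduct argument.

\begin{lemma}\label{L:norm}
$\|T\|^2\le C\varepsilon$.
\end{lemma}

\begin{proof}
It is enough to show that the matrix $H$ with off-diagonal entries
$\ell/(z_i-z_j)$ has norm at most $C\sqrt J$. Write $H=\sum_{k=1}^JH_k$, where
$H_k$ keeps the entries for which $z_i,z_j$ lie in one block of
$\mathcal P_{k-1}$ but in different blocks of $\mathcal P_k$. Let $\mathbb E_m$
be the orthogonal projection which averages over the blocks of $\mathcal P_m$,
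and let $\Delta_m=\mathbb E_m-\mathbb E_{m-1}$.

Each row and column of $H_k$ has at most $C2^{J-k}$ nonzero entries, and these
are $O(2^{k-J})$. Thus $\|H_k\|\le C$ by Schur's test. For $m>k$, the matrix
$H_k(1-\mathbb E_{m-1})$ vanishes outside the same positions, and its entries
are $O(\ell\ell_m/\ell_k^2)=O(2^{k-m}2^{k-J})$. Since $H_k$ is antisymmetric, it
follows that
\[
  \|H_k\Delta_m\|=\|\Delta_mH_k\|\le C2^{k-m},\qquad m\ge k.
\]
Antisymmetry also gives $\mathbb E_{k-1}H_k\mathbb E_{k-1}=0$. Therefore
\[
  H=\sum_{s\ge0}\ \sum_{1\le k\le J-s}
  \big(\Delta_{k+s}H_k+\mathbb E_{k-1}H_k\Delta_{k+s}\big).
\]
For fixed $s$, the operators $\Delta_{k+s}H_k$ have mutually orthogonal ranges,
and so do the adjoints of the operators $\mathbb E_{k-1}H_k\Delta_{k+s}$. Hence
the inner sum has norm at most $C2^{-s}\sqrt J$, and we sum over $s$.
\end{proof}

\section{Motion of moduli}\label{S:mm}

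By {\em hulls} on an array we mean compact sets $X_i\ni z_i$ with
$\diam X_i\le B\ell$ and $\dist(X_i,X_j)\ge\ell/B$ for $i\ne j$. Note that
$|x-y|\asymp d_{ij}$ for $x\in X_i$, $y\in X_j$. Let $X=\bigcup X_i$. We wish to
express $\gamma(X)$ through the numbers $\gamma(X_i)$, and $\Gamma(X)$ through
the numbers $\Gamma(X_i)$.

\begin{theorem}[Motion of moduli]\label{T:motion}
There are $a_0>0$ and $C$, depending only on $B$, with the following property.
Let either $G=\gamma$ and each $X_i$ have connected complement, or $G=\Gamma$
and each $X_i$ contain a disk. Suppose that the moduli $r_i=G(X_i)$ satisfy
$0<r_i\le a\ell$, where $a\le a_0$ and $\varepsilon=a^2J\le a_0$. Then
\begin{equation}\label{E:motion}
  |G(X)-\Phi(r)|\le C(a+\varepsilon^2)\,|r|.
\end{equation}
\end{theorem}

\begin{proof}[Proof for $G=\gamma$]
By approximation from outside, with $a$ and $B$ doubled, we may assume that the
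$X_i$ are standard. Then so is $X$. Denote by $f_i,L_i,\sigma_i$ the objects of
Section \ref{S:standard} for $X_i$. For a complex vector $\xi$ put
\[
  \Pi=\prod_iL_i,\qquad u=\sum_i\frac{\xi_i}{\sqrt{r_i}}\,f_i.
\]
By \eqref{E:far} and \eqref{E:sums}, on $\partial X_j$ we have
$|\Pi|^2=(1+O(a))|L_j|^2$ and
\[
  u=\frac{\xi_jf_j+(T\xi)_j}{\sqrt{r_j}}+e_j,\qquad
  \sqrt{r_j}\,|e_j|\le Ca\sum_{i\ne j}\frac{\ell^2}{d_{ij}^2}\,|\xi_i|.
\]
Schur's test gives $\sum_j\int|e_j|^2d\sigma_j\le Ca^2\|\xi\|^2$. By
\eqref{E:bdry} and \eqref{E:mean}, the functions $1$ and $f_j$ are orthogonal in
$L^2(\sigma_j)$, and both have squared norm $r_j$. Thus, for $s\in\{0,1\}$,
\begin{equation}\label{E:energy}
  \frac1{2\pi}\int_{\partial X}|\Pi|^2|s+u|^2ds
  =(1+O(a))\big(\|\xi\|^2+\|sv+T\xi\|^2\big).
\end{equation}

We insert $g=\Pi(1+u)$ in the minimum in \eqref{E:dual} and minimize over $\xi$.
We then insert $h=\Pi u$, for which $h'(\infty)=\sum\xi_iv_i$, in the maximum
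and maximize over $\xi$. This gives
\[
  (1-Ca)\langle(1+T^*T)^{-1}v,v\rangle\le\gamma(X)
  \le(1+Ca)\langle(1+TT^*)^{-1}v,v\rangle.
\]
The two quadratic forms are equal, because $v$ is real and $TT^*$ is the complex
conjugate of $T^*T$. Their common value lies in $[0,|r|]$ and differs from
$\|v\|^2-\|Tv\|^2$ by at most $\|T\|^4\|v\|^2$. Now \eqref{E:motion} follows
from \eqref{E:Tv} and Lemma \ref{L:norm}.
\end{proof}

\begin{proof}[Proof for $G=\Gamma$]
Write a competing measure on $X$ as $\nu=\sum p_i\nu_i$, where $p$ is a
probability vector and $\nu_i$ is a competing measure on $X_i$. Then
\[
  c^2(\nu)=\sum_ip_i^3c^2(\nu_i)+N_2+N_3,
\]
where $N_2$ and $N_3$ come from the triples which meet exactly two and exactly
three hulls. Put $S(p)=\sum p_i^3/r_i^2$, so that
$\sum p_i^3/\ell^2\le a^2S(p)$. From $p_i^2p_j\le p_i^3+p_j^3$ and
\eqref{E:sums} we get
\[
  0\le N_2\le C\sum_{i\ne j}\frac{p_i^2p_j}{d_{ij}^2}\le Ca^2S(p).
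\]

To estimate $N_3$, recall that $c(x,y,z)=2D/(|x-y||x-z|)$, where
$D\le\min(|x-y|,|x-z|)$ is the distance from $x$ to the line through $y$ and
$z$. Hence, for distinct $i,j,k$ and $x,x'\in X_i$, $y\in X_j$, $z\in X_k$,
\[
  |c(x,y,z)-c(x',y,z)|\le\frac{C\ell}{d_{ij}d_{ik}}.
\]
We move the three vertices to $z_i,z_j,z_k$ one at a time. By the triangle
inequality in $L^2$, the inequality $3p_ip_jp_k\le p_i^3+p_j^3+p_k^3$, and
\eqref{E:sums},
\[
  \big(\sqrt{N_3}-\sqrt{I(p)}\big)^2
  \le C\sum_{i,j,k\text{ distinct}}p_ip_jp_k\frac{\ell^2}{d_{ij}^2d_{ik}^2}
  \le Ca^2S(p).
\]
So $|N_2+N_3-I(p)|\le Ca(S(p)+I(p))$, whatever the $\nu_i$ are. Since the
infimum of $c^2(\nu_i)$ is $3/r_i^2$, we obtain
\begin{equation}\label{E:minp}
  3/\Gamma(X)^2=(1+O(a))\min_p\big(3S(p)+I(p)\big).
\end{equation}

Write $p_i=r_i(1+t_i)/|r|$, where $t_i\ge-1$ and $\sum r_it_i=0$. For $t=0$ we
have $|r|^3(3S(p)+I(p))=3|r|+I(r)$. For general $t$ we use
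\begin{equation}\label{E:convex}
  (1+t_i)^3\ge1+3t_i+2t_i^2
\end{equation}
and $(1+t_i)(1+t_j)(1+t_k)\ge1-|t_i|-|t_j|-|t_k|$. Together with \eqref{E:U},
they give
\begin{align*}
  |r|^3\big(3S(p)+I(p)\big)
  &\ge3|r|+I(r)+\sum_ir_i\big(6t_i^2-3U_i(r)|t_i|\big)\\
  &\ge3|r|+I(r)-C\varepsilon^2|r|.
\end{align*}
Therefore
\[
  \Gamma(X)=(1+O(a))\,|r|\,
  \Big(1+\frac{I(r)}{3|r|}+O(\varepsilon^2)\Big)^{-1/2}.
\]
As $I(r)\le C\varepsilon|r|$, this is \eqref{E:motion}.
\end{proof}

\section{Regular Cantor sets}\label{S:cantor}

A {\em $t$-chain} is a finite sequence of points in which consecutive points are
at distance at most $t$. We call a compact set $E$, scaled so that
$\diam E\le1$, a {\em regular Cantor set} if there are a measure $\mu$ on $E$
and a constant $A\ge2$ such that
\begin{itemize}
\item[(R)] $t/A\le\mu(B(x,t))\le At$ for all $x\in E$ and $0<t\le1$;
\item[(D)] for all $t>0$, every $t$-chain in $E$ has diameter at most $At$.
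\end{itemize}
These are Ahlfors regularity of dimension one and uniform disconnectedness.

The {\em cubes} of generation $k\ge0$ are the classes of points of $E$ that can
be joined by $2^{-k}$-chains in $E$. They form nested partitions $\mathcal D_k$,
with $\mathcal D_0=\{E\}$. Distinct cubes of $\mathcal D_k$ are more than
$2^{-k}$ apart, and each $Q\in\mathcal D_k$ has $\diam Q\le A2^{-k}$ and
$\mu(Q)\asymp2^{-k}$.

A compact set $X$ is an {\em $n$-th approximation} of $E$ if it lies within
distance $A2^{-n}$ of $E$ and if, for every $x\in E$, the set
$X\cap B(x,A2^{-n})$ contains a disk of radius $2^{-n}/A$. An example is
$E^\delta$ with $2^{-n-1}<\delta\le2^{-n}$. Given such an $X$, we say that
$Q\in\mathcal D_k$ has {\em height} $h=n-k$, and we put
\[
  X_Q=\{z\in X:\dist(z,Q)\le A2^{-n}\}.
\]
We only consider heights $h\ge h_0$, where $2^{h_0}\ge40A^2$.

By (D), the components of $X$ have diameter at most $4A^22^{-n}$. A point which
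a compact plane set separates from infinity is separated from infinity by one of
its components. Hence $X_Q$, even after its holes are filled in, lies within
$2^{-k}/8$ of $Q$.

Let $R\in\mathcal D_k$ have height $h+J$, let $Q_i$ be its subcubes of height
$h$, and choose $z_i\in X_{Q_i}$. With the partitions given by the intermediate
cubes, the $z_i$ form an array of mesh $\ell=2^{-k-J}$ and length $J$, and $B$
depends only on $A$. The sets $X_{Q_i}$, filled in or not, are hulls on this
array. Filling them in changes neither $\gamma(X_{Q_i})$ nor the capacity of the
union. So Theorem \ref{T:motion} applies to $X_R=\bigcup X_{Q_i}$, for both
$\gamma$ and $\Gamma$.

We first show that no cube is flat.

\begin{lemma}\label{L:flat}
There is an integer $j_0$ such that each $R\in\mathcal D_k$ contains three
distinct cubes of $\mathcal D_{k+j_0}$ for which $c(x,y,z)\ge c\,2^k$ whenever
$x,y,z$ lie within $2^{-k-j_0}$ of the first, second and third cube,
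respectively.
\end{lemma}

\begin{proof}
Suppose that $R$ lies within $2^{-k-m-2}$ of a line. Identify the line with
$\mathbb R$, and let $\pi$ be the orthogonal projection onto it. For
$k\le i\le k+m$, distinct cubes of $\mathcal D_i$ in $R$ have projections more
than $2^{-i-1}$ apart. To each such cube $P$ attach the interval
\[
  \max\pi(P)+(2^{-i-3},2^{-i-2}].
\]
The distance from a point of this interval to $\pi(R)$ lies in
$(2^{-i-3},2^{-i-2}]$ and is attained on $\pi(P)$. So all these intervals are
disjoint. Each $i$ contributes total length at least $c2^{-k}$, and all the
intervals lie in one of length $(A+1)2^{-k}$. Thus $m\le C$.

Take $x,y\in R$ with $|x-y|=\diam R$. By what we have just shown, some $z\in R$
is at distance at least $c2^{-k}$ from the line through $x$ and $y$. The
triangle $xyz$ has area at least $c4^{-k}$ and sides at most $C2^{-k}$. If $j_0$
is large, both bounds persist, with other constants, when the vertices move by
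$(A+1)2^{-k-j_0}$. Since the curvature is four times the area divided by the
product of the sides, we may take the cubes which contain $x$, $y$ and $z$.
\end{proof}

Consider again the array of a cube $R\in\mathcal D_k$. Suppose that $J\ge j_0$
and that $r_i\ge b\,\mu(Q_i)$ for all $i$. We apply the lemma to every subcube
$R'$ of $R$ of generation $k+s$, where $s\le J-j_0$ is a multiple of $j_0$. Each
$R'$ contributes at least $cb^3\mu(R')$ to $I(r)$, and no triple is counted
twice. Hence
\begin{equation}\label{E:Ilow}
  I(r)\ge c\,b^3J\mu(R).
\end{equation}

\begin{lemma}\label{L:Gamma}
If $Q$ has height $h\ge h_0$, then $\Gamma(X_Q)\asymp\mu(Q)/\sqrt h$.
\end{lemma}

\begin{proof}
Let $Q\in\mathcal D_k$. For each subcube $P\in\mathcal D_n$ choose a disk of
radius $2^{-n}/A$ in $X$ within $A2^{-n}$ of a point of $P$. Let $\nu$ be the
average of the normalized area measures of these disks. Then
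$\nu(B(x,t))\le C2^kt\min(1,2^nt)$. Sorting the triples $(x,y,z)$ by the dyadic
size $t\le C2^{-k}$ of $\max(|x-y|,|x-z|)$, we find
\[
  c^2(\nu)\le C\sum_t\sup_x\frac{\nu(B(x,t))^2}{t^2}\le C4^kh.
\]
This is the lower bound for $\Gamma(X_Q)$.

For the upper bound, let $b_h$ be the infimum of $\mu(Q)^2c^2(\nu)$ over all
approximations, all cubes $Q$ of height $h$, and all competing measures on
$X_Q$. By \eqref{E:Gdiam}, $b_h\ge c$. Let $R$ have height $h+j_0$, let $Q_i$ be
its subcubes of height $h$, and let $\nu$ be a competing measure on $X_R$. Put
$q_i=\mu(Q_i)/\mu(R)\ge c$ and write $\nu(X_{Q_i})=q_i(1+t_i)$. Let
$Q_1,Q_2,Q_3$ be the cubes of Lemma \ref{L:flat}. We keep only the triples
inside one hull and the triples in $X_{Q_1}\times X_{Q_2}\times X_{Q_3}$. By
\eqref{E:convex},
\[
  \mu(R)^2c^2(\nu)\ge b_h\Big(1+2\sum_iq_it_i^2\Big)
  +c(1+t_1)(1+t_2)(1+t_3).
\]
Whether or not $|t_1|,|t_2|,|t_3|$ are all at most $1/2$, the right-hand side is
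at least $b_h+c$. Thus $b_{h+j_0}\ge b_h+c$, and $b_h\ge ch$.
\end{proof}

For $\gamma$ we only need a qualitative statement. We use David's theorem
\cite{david:1998}: a compact set of finite length and positive analytic capacity
meets some rectifiable curve in a set of positive length.

\begin{lemma}\label{L:small}
As $h\to\infty$, we have $\gamma(X_Q)/\mu(Q)\to0$, uniformly over all
approximations and all cubes of height $h$.
\end{lemma}

\begin{proof}
Otherwise there are cubes $Q\in\mathcal D_k$ whose heights tend to infinity and
for which $2^k\gamma(X_Q)$ is bounded below. Dilate them by $2^k$ and translate
them so that they contain the origin. A subsequence converges in the Hausdorff
metric to a compact set $F$. The dilated sets $X_Q$ eventually lie in any given
neighborhood of $F$, so $\gamma(F)>0$. For $t<1$ the dilated cubes can be
covered by $C/t$ disks of radius $t$, so $F$ has finite length. Also, $F$
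satisfies (D) with the constant $2A$.

By David's theorem there is a curve $\beta$, parametrized by arc length, for
which $S=\beta^{-1}(F)$ has positive measure. Let $s$ be a density point of $S$
with $|\beta'(s)|=1$. As $u\to0$, the set $\beta(S\cap[s,s+u])$ contains an
$o(u)$-chain of diameter at least $u/2$. This contradicts (D).
\end{proof}

\section{Capacity and curvature}\label{S:main}

We now have two functions of a cube, $\gamma(X_Q)$ and $\Gamma(X_Q)$, which obey
the same law of motion. We show that the cubic term in this law forces them
together. For $h\ge h_0$ put
\[
  \Lambda_h=\max\Big\{1,\ \sup\frac{\gamma(X_Q)}{\Gamma(X_Q)}\Big\},\qquad
  \lambda_h=\min\Big\{1,\ \inf\frac{\gamma(X_Q)}{\Gamma(X_Q)}\Big\},
\]
where the supremum and infimum are over all $n\ge h$, all $n$-th approximations,
and all cubes of height $h$. Since $X_Q$ contains a disk of radius $2^{-n}/A$,
Lemma \ref{L:Gamma} shows that $\lambda_h>0$ and $\Lambda_h<\infty$. By Lemmas
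\ref{L:Gamma} and \ref{L:small},
\begin{equation}\label{E:start}
  \Lambda_h/\sqrt h\to0.
\end{equation}

Let $R$ have height $h+J$, and consider its array, of mesh $\ell$. Put
\[
  r_i=\gamma(X_{Q_i}),\qquad\tilde r_i=\Gamma(X_{Q_i}),\qquad
  w=\frac{I(\tilde r)}{6|\tilde r|}.
\]
By Lemma \ref{L:Gamma} there is a constant $C_1$ with
$\tilde r_i\le C_1\ell/\sqrt h$. The same lemma, together with \eqref{E:U} and
\eqref{E:Ilow}, gives
\begin{equation}\label{E:w}
  w\le CJ/h,\qquad\text{and}\qquad w\ge cJ/h\quad\text{if }J\ge j_0.
\end{equation}

We treat the upper bound first. Write $\Lambda=\Lambda_h$ and
\[
  a=C_1\Lambda/\sqrt h,\qquad\varepsilon=a^2J,\qquad e=a+\varepsilon^2,
\]
and assume that $a$ and $\varepsilon$ are small. Then
$r_i\le\Lambda\tilde r_i\le a\ell$, and $\Phi$ is increasing on this range by
\eqref{E:U}. Theorem \ref{T:motion} yields
\begin{align*}
  \gamma(X_R)&\le\Phi(\Lambda\tilde r)+Ce\Lambda|\tilde r|
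  =\Lambda|\tilde r|\,(1-\Lambda^2w+Ce),\\
  \Gamma(X_R)&\ge|\tilde r|\,(1-w-Ce).
\end{align*}
Dividing, we get
$\gamma(X_R)/\Gamma(X_R)\le\Lambda(1-(\Lambda^2-1)w+Ce)$. By \eqref{E:w}, this
means that
\begin{equation}\label{E:contract}
  \Lambda_{h+J}\le\max\big\{1,\
  \Lambda_h\big(1-c(1-\Lambda_h^{-2})\varepsilon+C(a+\varepsilon^2)\big)\big\}
\end{equation}
for $J\ge j_0$. For $J<j_0$ the same holds without the negative term.

Fix $\theta\in(0,1)$, and choose a small $\eta>0$ with $\eta\le c\theta/16C$ and
$2C\eta^2\le\theta$, where $c$ and $C$ are the constants in \eqref{E:contract}.
Let $J(h)=\lfloor\eta/a^2\rfloor$. By \eqref{E:start}, for all large $h$ we have
$a\le\eta^2$, $J(h)\ge j_0$, and $\eta/2\le a^2J(h)\le\eta$. For such $h$,
\eqref{E:contract} gives
\[
  \Lambda_{h+J}\le(1+\theta)\Lambda_h\qquad\text{for }1\le J\le J(h),
\]
and
\[
  \Lambda_{h+J(h)}\le\max\{1,\ (1-c\theta\eta/8)\Lambda_h\}
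  \qquad\text{if }\Lambda_h\ge1+\theta.
\]
We follow the sequence of heights obtained by iterating $h\mapsto h+J(h)$. Along
it, $\Lambda_h$ eventually falls below $(1+\theta)^2$ and then stays there. At
the heights in between, it is then at most $(1+\theta)^3$. As $\theta$ was
arbitrary, $\Lambda_h\to1$.

We turn to the lower bound. We now know that $r_i,\tilde r_i\le a\ell$ with
$a=C_2/\sqrt h$ for a constant $C_2$, and we define $\varepsilon$ and $e$ with
this $a$. Write $\lambda=\lambda_h$, so that $r_i\ge\lambda\tilde r_i$. When $a$
and $\varepsilon$ are small, \eqref{E:U} shows that $\Phi(r)-Ce|r|$ is
increasing in each variable. Hence
\[
  \gamma(X_R)\ge\lambda|\tilde r|\,(1-\lambda^2w-Ce),\qquad
  \Gamma(X_R)\le|\tilde r|\,(1-w+Ce).
\]
Dividing and using \eqref{E:w}, we find that \eqref{E:contract} holds with
$1/\lambda_h$ in place of $\Lambda_h$. The same iteration gives $\lambda_h\to1$.

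It remains to take the cube $Q=E$, whose height is $n$ and for which $X_Q=X$.
With Lemma \ref{L:Gamma}, this proves our main result, which contains
\eqref{E:main}.

\begin{theorem}[Capacity and curvature]\label{T:main}
Let $E$ be a regular Cantor set, and for each $n$ let $X_n$ be an $n$-th
approximation of $E$. Then $\gamma(X_n)\asymp n^{-1/2}$ for large $n$, and
\[
  \lim_{n\to\infty}\ \gamma(X_n)^2\,\inf_\nu c^2(\nu)=3,
\]
where the infimum is over the probability measures on $X_n$ with bounded
density. The convergence is uniform in the choice of the approximations.
\end{theorem}

The relation $\gamma\approx\Gamma$ is special to sets which are thin on many
scales. For the unit disk $\gamma=1$, whereas thin annuli at its rim show that
$\Gamma\ge\sqrt{3/2}$. The theorem implies that an inequality
$\gamma(E^\delta)\le C\,\Gamma(E^\delta)$, valid for all compact $E$ and all
$\delta$, must have $C\ge1$. We do not know whether it holds with $C=1$.

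\section{Self-similar sets}\label{S:ss}

Let $\varphi_1,\dots,\varphi_N$ be similarities of ratio $1/N$, where $N\ge2$.
Let $Y_0$ be a compact set with nonempty interior such that the sets
$\varphi_i(Y_0)$ are disjoint subsets of $Y_0$. Put
$Y_m=\bigcup_i\varphi_i(Y_{m-1})$ and $E=\bigcap Y_m$. Let $\mu$ be the
probability measure on $E$ which gives mass $N^{-m}$ to each piece of generation
$m$. After scaling, $E$ is a regular Cantor set, and for a suitable $A$ the set
$Y_m$ is an $n$-th approximation with $n=\lfloor m\log_2N\rfloor$.

For a probability measure $\nu$ on $Y_1$ define
\[
  \varkappa(\nu)=\iiint_{Y_1^3\setminus\bigcup_i\varphi_i(Y_0)^3}
  c(x,y,z)^2\,d\nu(x)\,d\nu(y)\,d\nu(z),\qquad
  \varkappa=\varkappa(\mu).
\]
The integrand is bounded on the region of integration. It is continuous except
where two points coincide, and this set is null for $\mu\otimes\mu\otimes\mu$.
So $\varkappa(\nu)$ is bounded, and $\varkappa(\nu)\to\varkappa$ when
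$\nu\to\mu$ weakly.

If $\nu=\sum p_i(\varphi_i)_*\nu_i$, where $p$ is a probability vector and the
$\nu_i$ are probability measures on $Y_{m-1}$, then
\begin{equation}\label{E:ss}
  c^2(\nu)=N^2\sum_ip_i^3\,c^2(\nu_i)+\varkappa(\nu).
\end{equation}
Let $M_m=3/\Gamma(Y_m)^2$ be the least curvature on $Y_m$. By Lemma
\ref{L:Gamma}, $M_m\asymp m$ for large $m$. Taking $p_i=1/N$ in \eqref{E:ss}
gives $M_m\le M_{m-1}+C$. If we start from the normalized area on $Y_0$ and take
equal weights at every step, the resulting measures converge weakly to $\mu$.
Hence $\limsup M_m/m\le\varkappa$. In particular, $\varkappa>0$.

Conversely, let $\nu^{(m)}$ be a competing measure on $Y_m$ with
$c^2(\nu^{(m)})\le M_m+1/m$. Fix $j$, and let $p_\omega$ be the masses which
$\nu^{(m)}$ gives to the $N^j$ pieces of generation $j$. Then
\[
  M_m+1/m\ge M_{m-j}\,N^{2j}\sum_\omega p_\omega^3
  \ge(M_m-Cj)\,N^{2j}\sum_\omega p_\omega^3.
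\]
Since $M_m\to\infty$, strict convexity forces $p_\omega\to N^{-j}$. Thus
$\nu^{(m)}\to\mu$ weakly. As $N^2\sum p_i^3\ge1$, equation \eqref{E:ss} now
gives $M_m\ge M_{m-1}+\varkappa-o(1)$. So $M_m/m\to\varkappa$, and Theorem
\ref{T:main} yields the following.

\begin{theorem}[Self-similar sets]\label{T:ss}
With the notation above,
\[
  \lim_{m\to\infty}\sqrt m\,\gamma(Y_m)=\sqrt{3/\varkappa}.
\]
\end{theorem}

From now on $\varkappa$ is the constant of the Garnett--Ivanov set in the unit
square. A multipole expansion of its defining integral gives
$\varkappa\approx3.03$, so that the limit is approximately $0.996$. We have not
certified these numerical values, and we do not use them.

Finally, let $E(\lambda)$ be the four-corner set in the unit square with ratio
$\lambda\in(1/4,1/3]$. Its dimension exceeds one, so $g=\gamma(E(\lambda))$ is
positive, see \cite{garnett:1972}. As $\lambda\searrow1/4$, the set $E(\lambda)$
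converges in the Hausdorff metric to a set of capacity zero, so $g\to0$. Here
self-similarity turns the motion of moduli into a fixed point equation.

Put $\tau=\ln(4\lambda)$, fix a small $\eta>0$, and let
$j=\lfloor\eta/\max(\tau,g^2)\rfloor$. Then $j\to\infty$ as
$\lambda\searrow1/4$, while $(4\lambda)^j\le e^\eta$. The lower left corners of
the $4^j$ pieces of generation $j$ form an array of mesh $\ell=4^{-j}$ and length
$2j$, with an absolute constant $B$. For both $\mathcal P_{2k}$ and
$\mathcal P_{2k+1}$ we take the partition by the squares of generation $k$. The
pieces are hulls on this array, and their moduli are
\[
  r_i=g\lambda^j=a\ell,\qquad a=ge^{\tau j}.
\]
In particular, $|r|=a\to0$ and $\varepsilon=2a^2j\le C\eta$.

We have $I(r)=a^3I_j$, where $I_m$ denotes the curvature $c^2$ of the uniform
probability measure on the corners of generation $m$. As in \eqref{E:ss},
\[
  I_m=e^{-2\tau}I_{m-1}+\varkappa_m(\lambda),\qquad I_0=0.
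\]
The terms $\varkappa_m(\lambda)$ are bounded. By weak convergence, they tend to
$\varkappa$ as $m\to\infty$ and $\lambda\to1/4$. Hence
$I_j=\varkappa j(1+O(\eta)+o(1))$, where $o(1)$ refers to $\lambda\searrow1/4$.
We divide \eqref{E:motion} by $a$ and obtain
\[
  e^{-\tau j}=1-\tfrac16\varkappa g^2j+O(\eta^2)+o(1),
\]
that is, $\tau j=\varkappa g^2j/6+O(\eta^2)+o(1)$. Since
$\max(\tau j,g^2j)\to\eta$, it follows that
$\varkappa g^2/6\tau=1+O(\eta)+o(1)$. We let $\eta\to0$, note that
$\tau\sim4(\lambda-1/4)$, and arrive at our last result.

\begin{theorem}[Onset of capacity]\label{T:onset}
The four-corner Cantor sets satisfy
\[
  \lim_{\lambda\searrow1/4}\frac{\gamma(E(\lambda))}{\sqrt{\lambda-1/4}}
  =\sqrt{24/\varkappa}.
\]
\end{theorem}

\begin{thebibliography}{99}

\bibitem{BF} R.~O. Bauer and R.~M. Friedrich,
\emph{On radial stochastic Loewner evolution in multiply connected domains},
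J. Funct. Anal. \textbf{237} (2006), 565--588.

\bibitem{david:1998} G. David,
\emph{Unrectifiable $1$-sets have vanishing analytic capacity},
Rev. Mat. Iberoamericana \textbf{14} (1998), 369--479.

\bibitem{ERV} V. Eiderman, A. Reznikov and A. Volberg,
\emph{Almost-additivity of analytic capacity and Cauchy independent measures},
J. Anal. Math. \textbf{136} (2018).

\bibitem{garnett:1970} J. Garnett,
\emph{Positive length but zero analytic capacity},
Proc. Amer. Math. Soc. \textbf{24} (1970), 696--699.

\bibitem{garnett:1972} J. Garnett,
\emph{Analytic capacity and measure},
Lecture Notes in Math. 297, Springer, 1972.

\bibitem{MTV} J. Mateu, X. Tolsa and J. Verdera,
\emph{The planar Cantor sets of zero analytic capacity and the local
$T(b)$-theorem}, J. Amer. Math. Soc. \textbf{16} (2003), 19--28.

\bibitem{mattila:1996} P. Mattila,
\emph{On the analytic capacity and curvature of some Cantor sets with
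non-$\sigma$-finite length}, Publ. Mat. \textbf{40} (1996), 195--204.

\bibitem{melnikov:1995} M.~S. Melnikov,
\emph{Analytic capacity: discrete approach and curvature of measure},
Sb. Math. \textbf{186} (1995), 827--846.

\bibitem{sub} \emph{Subadditivity of analytic capacity},
preprint, 2026, arXiv:2612.12389.

\bibitem{tolsa:2003} X. Tolsa,
\emph{Painlev\'e's problem and the semiadditivity of analytic capacity},
Acta Math. \textbf{190} (2003), 105--149.

\bibitem{YR} M. Younsi and T. Ransford,
\emph{Computation of analytic capacity and applications to the subadditivity
problem}, Comput. Methods Funct. Theory \textbf{13} (2013), 337--382.

\end{thebibliography}

\end{document}
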